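\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathcal{F}}
\newcommand\eps{\varepsilon}
\newcommand\tn[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Mesoscopic limit and bifurcation in the dynamical Widom--Rowlinson model: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Finkelshtein, Kondratiev, Kutoviy and
Oliveira on the dynamical Widom--Rowlinson model. The existence of the
evolution and its Lebowitz--Penrose limit follow from one contraction estimate,
which also gives a rate of convergence. The homogeneous equilibria of the
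kinetic equations, together with their types, are read off from the derivative
of one elementary function. The critical equilibrium is shown to be
asymptotically stable.
\end{abstract}

\section{Introduction}

The Widom--Rowlinson model \cite{WR} describes two kinds of particles in
$\R^d$, with repulsion between unlike particles only. Finkelshtein, Kondratiev,
Kutoviy and Oliveira \cite{FKKO} studied its birth-and-death dynamics for a
soft potential and obtained two main results. First, under the
Lebowitz--Penrose scaling the evolution of generating functionals converges to
an evolution which is governed by a pair of kinetic equations
\cite[Theorems 3.5 and 4.5--4.7]{FKKO}. Second, the number of space-homogeneous
equilibria of these equations changes from one to three when a parameter $a$
passes through $e$ \cite[Theorem 5.2]{FKKO}. We reprove both results under the
original hypotheses, without using any statement of \cite{FKKO}.

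The proof of the first result in \cite{FKKO} follows \cite{FKO}. It combines a
kernel theorem for entire functionals, operator estimates between all pairs of
spaces in a scale, the Ovsjannikov theorem, and a second abstract theorem on the
convergence of solutions. That scheme was extended in \cite{Fin}. A semigroup
approach, global in time under restrictions on the parameters, is developed in
\cite{Fri}. Here we let the exponential type of the functionals grow linearly
in time. The integrated equation is then a contraction, by a one-line
computation, and this gives existence, uniqueness and convergence. Such weights
are a known device. They go back to Bielecki \cite{Bie} for ordinary
differential equations and were used for the BBGKY hierarchy by Ukai
\cite{Uka}, see also \cite[Chapter 5]{GST}. The two pointwise bounds to which we
apply the device are streamlined forms of estimates in \cite{FKO,FKKO}.

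The proof of the second result in \cite{FKKO} finds the signs of two extreme
values through a long chain of auxiliary inequalities. The same equilibria were
later counted by Kozitsky and Kozlovskii \cite[Section 3.1]{KK} for a
Curie--Weiss model. They use the unimodality of a slope and its sign at the
symmetric solution, for a function built from Lambert's $W$. The count is also
equivalent to the classical one for the equation $b^u=\log_bu$, $b=e^{-a}$,
whose threshold $b=e^{-e}$ goes back to Euler, see \cite{Kno}. Our argument
shares the idea of \cite{KK}, but applies it to the gap between the two
nullclines. This function is elementary, and its derivative is a negative
multiple of the Jacobian determinant. Hence no special function is needed, and
the types of the equilibria come with the count.

Section~\ref{S2} fixes the spaces. In Section~\ref{S3} we prove the contraction
estimate and construct the evolution (Theorem~\ref{exist}). Section~\ref{S4}
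contains the limit theorem, with an error of order $\eps^d$
(Theorem~\ref{conv}), and the kinetic equations (Theorems~\ref{chaos}
and~\ref{kinex}). Section~\ref{S5}, which can be read independently, treats the
bifurcation (Theorem~\ref{bif}). There we also explain in which sense the term
``saddle-node'' of \cite{FKKO} has to be understood (Remark~\ref{crit}).

\section{General framework}\label{S2}

We regard the type of a particle as a part of its position. Let
$Y:=\R^d\times\{+,-\}$, with the Lebesgue measure $d\xi$ on each of the two
sheets. A pair $(\theta^+,\theta^-)$ of integrable complex functions is then
one element $\theta$ of $L^1:=L^1(Y)$, whose norm is denoted by $|\theta|_1$.
We write $\langle\rho,\theta\rangle:=\int_Yd\xi\,\rho(\xi)\theta(\xi)$.

A functional $B:L^1\to\C$ is entire if it is locally bounded and holomorphic on
every complex line. For $c>0$, let $\F_c$ be the Banach space of entire
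functionals with
\[
\|B\|_c:=\sup_{\theta\in L^1}|B(\theta)|\,e^{-c|\theta|_1}<\infty .
\]
The norm decreases as $c$ grows. The space $\mathcal E_\alpha$ of \cite{FKKO}
is $\F_{1/\alpha}$. Cauchy's inequality for
$\zeta\mapsto B(\theta+\zeta\eta)$ on the circle $|\zeta|=1/(c|\eta|_1)$ bounds
the derivative of $B$ in the direction $\eta$:
\begin{equation}\label{cauchy}
|dB(\theta;\eta)|\le ec\,\|B\|_c\,e^{c|\theta|_1}\,|\eta|_1 .
\end{equation}

\section{The dynamical model}\label{S3}

Fix $m,z>0$ and an even integrable potential $\phi\ge0$ on $\R^d$, and put
$\beta:=\int_{\R^d}dx\,\phi(x)$. For $\xi=(x,\pm)$, let $\phi_\xi\in L^1$ be
equal to $\phi(x-\cdot)$ on the sheet $\mp$ and to zero on the sheet $\pm$.
Thus $|\phi_\xi|_1=\beta$.

We introduce the original and the scaled dynamics together. Let $\eps>0$,
$h:=\eps^d$ and $\eps(x,\pm):=(\eps x,\pm)$. On functions of a configuration
$\gamma\subset Y$ the generator acts by
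\begin{align*}
(L_\eps F)(\gamma):={}&m\sum_{\xi\in\gamma}\bigl(F(\gamma\setminus\xi)-F(\gamma)\bigr)\\
&+z\int_Yd\xi\,\Bigl(\prod_{\omega\in\gamma}e^{-h\phi_{\eps\xi}(\eps\omega)}\Bigr)
\bigl(F(\gamma\cup\xi)-F(\gamma)\bigr).
\end{align*}
The original model is the case $\eps=1$. The renormalized generating functional
of a state is the mean value $B(\theta)$ of
$F_\theta(\gamma):=\prod_{\omega\in\gamma}(1+h\theta(\eps\omega))$. Define
\[
Q^h_\xi\theta:=e^{-h\phi_\xi}\theta+\frac{e^{-h\phi_\xi}-1}{h}\quad(h>0),
\qquad Q^0_\xi\theta:=\theta-\phi_\xi .
\]
Adding a point $\xi$ to $\gamma$ multiplies $F_\theta$ by $1+h\theta(\eps\xi)$,
and $e^{-h\phi_\xi}(1+h\theta)=1+hQ^h_\xi\theta$. After the substitution
$\eps\xi\mapsto\xi$ we get, on finite configurations,
\[
L_\eps F_\theta=-m\,\frac{d}{ds}F_{s\theta}\Big|_{s=1}
+z\int_Yd\xi\,\theta(\xi)F_{Q^h_\xi\theta}.
\]
Accordingly, the evolution of generating functionals is defined, as in
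\cite{FKKO}, by the equation
\begin{equation}\label{evol}
\frac{\partial B_t}{\partial t}=A_hB_t,\qquad
(A_hB)(\theta):=-m\,dB(\theta;\theta)+z\int_Yd\xi\,\theta(\xi)B(Q^h_\xi\theta).
\end{equation}
The operators $A_1$, $A_{\eps^d}$ and $A_0$ are those denoted in \cite{FKKO} by
$\widetilde L$, $\widetilde L_{\eps,\mathrm{ren}}$ and $\widetilde L_{LP}$.

\begin{proposition}\label{bound}
Let $\kappa(c):=emc+ze^{\beta c}$. For all $h\ge0$ and $B\in\F_c$, the
functional $A_hB$ is entire and
\begin{equation}\label{basic}
|(A_hB)(\theta)|\le\kappa(c)\,\|B\|_c\,|\theta|_1\,e^{c|\theta|_1}.
\end{equation}
In particular, $A_h:\F_c\to\F_{c+1}$ is bounded.
\end{proposition}

\begin{proof}
Since $0\le1-e^{-s}\le s$ for $s\ge0$,
\begin{equation}\label{shift}
|Q^h_\xi\theta|_1\le|\theta|_1+\beta .
\end{equation}
Applying \eqref{cauchy} to the first term of $A_hB$ and \eqref{shift} to the
second gives \eqref{basic}. The second term, whose integrand is measurable
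because $\xi\mapsto Q_\xi^h\theta\in L^1$ is continuous, is a locally dominated
integral of functions holomorphic on each complex line. So is the first, by
Cauchy's formula for $\zeta\mapsto B(\zeta\theta)$. Hence $A_hB$ is entire.
\end{proof}

For a continuous map $u:[0,\tau]\to\F_b$ put
\[
(K_hu)_t:=\int_0^tds\,A_hu_s ,
\]
which is a continuous map into $\F_{b+1}$. By a \emph{solution} to \eqref{evol}
on $[0,\tau]$ we mean a continuous map $B$ into some $\F_b$ such that
$B=B_0+K_hB$. On $[0,T)$ we require this for each $\tau<T$. Every classical
solution with values in a space $\mathcal E_\alpha$ is a solution in this
sense. Given $\lambda,\tau>0$, set
\[
\tn{u}_c:=\sup_{0\le t\le\tau}\|u_t\|_{c+\lambda t}\in[0,\infty].
\]

\begin{proposition}\label{contr}
For all $h\ge0$ and $c>0$,
\[
\tn{K_hu}_c\le\frac{\kappa(c+\lambda\tau)}{\lambda}\,\tn{u}_c .
\]
\end{proposition}

\begin{proof}
Let $\tn{u}_c\le1$ and $r:=|\theta|_1$. By \eqref{basic}, since $\kappa$ is
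increasing,
\[
|(K_hu)_t(\theta)|\le\kappa(c+\lambda\tau)\int_0^tds\,r\,e^{(c+\lambda s)r}
\le\frac{\kappa(c+\lambda\tau)}{\lambda}\,e^{(c+\lambda t)r}.\qedhere
\]
\end{proof}

From now on we fix $0<\alpha<\alpha_0$ and put $c_0:=1/\alpha_0$,
$c_1:=1/\alpha$ and
\[
T_*:=\frac{c_1-c_0}{\kappa(c_1)}
=\frac{\alpha_0-\alpha}{\alpha_0\,(em+z\alpha e^{\beta/\alpha})}.
\]
The existence time in \cite{FKKO} is
$(\alpha_0-\alpha)/\bigl(2\alpha_0(em+z\alpha_0e^{\beta/\alpha})\bigr)$, which
is less than $T_*/2$.

\begin{theorem}\label{exist}
For every $h\ge0$ and $B_0\in\F_{c_0}$, equation \eqref{evol} has a solution on
$[0,T_*)$. It is an analytic function of $t$ with values in $\F_{c_1}$, and
satisfies \eqref{evol} in that space. Two solutions with the same initial value
coincide wherever both are defined.
\end{theorem}

\begin{proof}
Given $0<\tau<T_*$, choose $\lambda$ so that
\begin{equation}\label{choice}
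q:=\kappa(c_1)/\lambda<1,\qquad c':=c_1-\lambda\tau>c_0 .
\end{equation}
By Proposition~\ref{contr}, $K_h$ contracts both $\tn{\cdot}_{c_0}$ and
$\tn{\cdot}_{c'}$ by the factor $q$. Therefore
\[
B_t:=\sum_{n=0}^\infty(K_h^nB_0)_t=\sum_{n=0}^\infty\frac{t^n}{n!}A_h^nB_0
\]
converges in $\F_{c_1}$, uniformly on $[0,\tau]$, solves $B=B_0+K_hB$, and
satisfies
\begin{equation}\label{apriori}
\tn{B}_{c_0}\le(1-q)^{-1}\|B_0\|_{c_0}.
\end{equation}
As $\tau$ is arbitrary, this power series has radius of convergence at least
$T_*$ in $\F_{c_1}$. By the integral equation, its derivative is $A_hB_t$.

The difference $u$ of two solutions with the same initial value is continuous
in some $\F_b$, and $u=K_hu$. Proposition~\ref{contr} with $c=b$,
$\lambda=2\kappa(b+1)$ and $\tau\le1/\lambda$ gives
$\tn{u}_b\le\frac12\tn{u}_b<\infty$. So $u$ vanishes up to time $1/\lambda$.
This step depends only on $b$ and can be repeated.
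\end{proof}

\section{The Lebowitz--Penrose limit}\label{S4}

To compare the scaled and the limiting evolutions we need one more pointwise
bound.

\begin{proposition}\label{diff}
Assume that $\phi$ is also bounded. For $B\in\F_c$ and $r:=|\theta|_1$,
\[
|(A_hB-A_0B)(\theta)|\le h\,\|\phi\|_\infty\,zec\,\|B\|_c\,r(r+\beta)\,e^{c(r+\beta)}.
\]
\end{proposition}

\begin{proof}
The inequalities $0\le1-e^{-s}\le s$ and $0\le e^{-s}-1+s\le s^2$, $s\ge0$, give
\[
|Q^h_\xi\theta-Q^0_\xi\theta|_1\le h\|\phi\|_\infty(r+\beta).
\]
By \eqref{shift}, both points lie in the ball of radius $r+\beta$. On this ball
$B$ has the Lipschitz constant $ec\|B\|_ce^{c(r+\beta)}$, by \eqref{cauchy}. It
remains to integrate against $z|\theta(\xi)|\,d\xi$.
\end{proof}

\begin{theorem}\label{conv}
Let $0\le\phi\in L^1(\R^d)\cap L^\infty(\R^d)$. For $h\ge0$, let $B^h$ be the
solution to \eqref{evol} with an initial value $B^h_0\in\F_{c_0}$. For each
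$\tau<T_*$ there is a constant $C$, independent of $h$ and of the initial
values, such that
\[
\sup_{0\le t\le\tau}\|B^h_t-B^0_t\|_{c_1}
\le C\bigl(\|B^h_0-B^0_0\|_{c_0}+h\|B^0_0\|_{c_0}\bigr).
\]
In particular, if $B_0^{\eps^d}\to B_0^0$ in $\mathcal E_{\alpha_0}$ as
$\eps\searrow0$, then $B_t^{\eps^d}\to B^0_t$ in $\mathcal E_\alpha$ for every
$t<T_*$.
\end{theorem}

\begin{proof}
Take $\lambda$, $q$, $c'$ as in \eqref{choice}. The difference $u:=B^h-B^0$
satisfies
\[
u=u_0+K_hu+(K_h-K_0)B^0 ,
\]
and $\tn{u}_{c'}<\infty$ by \eqref{apriori}. The function
$r(r+\beta)e^{-(c'-c_0)r}$ is bounded for $r\ge0$. Hence Proposition~\ref{diff}
with $c=c_0+\lambda s\le c_1$, together with \eqref{apriori}, yields
\[
\|(A_h-A_0)B^0_s\|_{c'+\lambda s}\le C_1h\|B^0_0\|_{c_0},\qquad 0\le s\le\tau,
\]
with $C_1$ independent of $h$, $s$ and $B_0^0$. Consequently,
\[
\tn{u}_{c'}\le\|u_0\|_{c_0}+q\,\tn{u}_{c'}+\tau C_1h\|B_0^0\|_{c_0}.
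\]
Since $q<1$ and $\|u_t\|_{c_1}\le\tn{u}_{c'}$, the theorem follows.
\end{proof}

The limiting evolution preserves the functionals $e^{\langle\rho,\cdot\rangle}$,
which for $\rho\ge0$ correspond to Poisson states. The density obeys
$\partial_t\rho_t(\xi)=-m\rho_t(\xi)+ze^{-\langle\rho_t,\phi_\xi\rangle}$, that
is,
\begin{equation}\label{kinetic}
\frac{\partial}{\partial t}\rho^\pm_t=-m\rho^\pm_t+ze^{-\rho^\mp_t*\phi}.
\end{equation}
In the next two theorems $\phi$ need not be bounded.

\begin{theorem}\label{chaos}
Let $\rho_t$, $0\le t<T\le T_*$, be a classical solution to \eqref{kinetic} in
$L^\infty(Y)$ with $\|\rho_0\|_\infty\le c_0$. Then
$G_t(\theta):=e^{\langle\rho_t,\theta\rangle}$ is the solution to \eqref{evol}
with $h=0$ and the initial value $G_0\in\F_{c_0}$.
\end{theorem}

\begin{proof}
We have $dG_t(\theta;\theta)=G_t(\theta)\langle\rho_t,\theta\rangle$ and
$G_t(\theta-\phi_\xi)=G_t(\theta)e^{-\langle\rho_t,\phi_\xi\rangle}$. By
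\eqref{kinetic}, $(A_0G_t)(\theta)=\partial_tG_t(\theta)$ for each $\theta$. If
$\|\rho_t\|_\infty\le b$ on $[0,\tau]$, then on this interval
\[
|G_t(\theta)-G_s(\theta)|\le\|\rho_t-\rho_s\|_\infty\,|\theta|_1e^{b|\theta|_1}.
\]
So $G$ is continuous in $\F_{b+1}$, and the uniqueness in Theorem~\ref{exist}
applies.
\end{proof}

\begin{theorem}\label{kinex}
If $0\le\rho_0\le b$, then \eqref{kinetic} has a unique non-negative solution
in $L^\infty(Y)$ on $[0,\infty)$, and $\rho_t\le\max\{b,z/m\}$.
\end{theorem}

\begin{proof}
Replace $\rho_t^\mp*\phi$ in \eqref{kinetic} by its positive part. The
right-hand side becomes globally Lipschitz on the real space $L^\infty(Y)$, so
the modified equation has a unique global solution by the Picard--Lindel\"of
theorem. Its exponential term lies between $0$ and $z$. Variation of constants
thus gives $0\le\rho_t\le be^{-mt}+\frac zm(1-e^{-mt})$. For non-negative
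functions the two equations are the same.
\end{proof}

\section{Equilibrium points and their stability}\label{S5}

Let $\beta>0$ and $a:=z\beta/m$. For densities which are constant in space, the
variables $x:=\beta\rho^+$, $y:=\beta\rho^-$ turn \eqref{kinetic} into
\begin{equation}\label{ode}
\dot x=-m(x-ae^{-y}),\qquad \dot y=-m(y-ae^{-x}).
\end{equation}
There is exactly one equilibrium on the diagonal, namely $(x_0,x_0)$ with
$x_0e^{x_0}=a$. Note that $x_0-1$ has the sign of $a-e$.

\begin{proposition}\label{count}
If $a\le e$, then $(x_0,x_0)$ is the only equilibrium of \eqref{ode}. If $a>e$,
there are exactly two others, $(x_1,x_3)$ and $(x_3,x_1)$. They satisfy
$x_1<1<x_0<x_3$ and $x_1x_3<1$.
\end{proposition}

\begin{proof}
The equilibria are the intersections of the curves $y=\ln(a/x)$ and
$y=ae^{-x}$. They correspond to the zeros of
\[
f(x):=\ln(a/x)-ae^{-x},\qquad x>0 .
\]
We have $f(0+)=+\infty$, $f(+\infty)=-\infty$, $f(x_0)=0$ and
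\begin{equation}\label{key}
xf'(x)=axe^{-x}-1=xy-1,\qquad\text{where } y=ae^{-x}.
\end{equation}
The function $xe^{-x}$ increases strictly from $0$ to $1/e$ on $[0,1]$, and then
decreases strictly to $0$.

If $a\le e$, then $f'(x)<0$ for $x\ne1$, so $x_0$ is the only zero.

If $a>e$, there are $p_-<1<p_+$ such that $f'>0$ on $(p_-,p_+)$ and $f'<0$
outside $[p_-,p_+]$. By \eqref{key}, $x_0f'(x_0)=x_0^2-1>0$. Thus the zero $x_0$
lies in $(p_-,p_+)$, which forces $f(p_-)<0<f(p_+)$. Hence $f$ has exactly two
more zeros, $x_1<p_-$ and $x_3>p_+$. At both of them $f'<0$, that is, $xy<1$.
The symmetry $(x,y)\mapsto(y,x)$ must exchange these two equilibria, since they
are off the diagonal.
\end{proof}

For $a>e$, the root $x_0$ is called $x_2$ in \cite{FKKO}. The additional bounds
of \cite[Proposition 5.1]{FKKO} follow at once: $x_1<1$ gives
$x_3=ae^{-x_1}>a/e$, so that $0<x_1=ae^{-x_3}<ae^{-a/e}$ and
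$a>x_3>a\exp(-ae^{-a/e})$.

\begin{theorem}\label{bif}
For $a\le e$, the space-homogeneous system \eqref{kinetic} has the single
equilibrium $\beta^{-1}(x_0,x_0)$. It is a stable node if $a<e$. If $a=e$, its
eigenvalues are $0$ and $-2m$ (a saddle-node in the terminology of
\cite{FKKO}). For $a>e$ there are exactly three equilibria: the saddle
$\beta^{-1}(x_0,x_0)$ and the stable nodes $\beta^{-1}(x_1,x_3)$ and
$\beta^{-1}(x_3,x_1)$.
\end{theorem}

\begin{proof}
At an equilibrium $(x,y)$, the Jacobian matrix of \eqref{ode} is
\[
-m\begin{pmatrix}1&ae^{-y}\\ ae^{-x}&1\end{pmatrix}
=-m\begin{pmatrix}1&x\\ y&1\end{pmatrix},
\]
with the distinct real eigenvalues $-m(1\pm\sqrt{xy})$. So the point is a stable
node if $xy<1$ and a saddle if $xy>1$, while $xy=1$ gives the eigenvalues $0$
and $-2m$. Now apply Proposition~\ref{count} and recall that $x_0^2-1$ has the
sign of $a-e$.
\end{proof}

\begin{remark}\label{crit}\upshape
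In \cite{FKKO} the name saddle-node is inferred from the vanishing of the
determinant, and it is correct only as a description of the linearization. The
equilibrium at $a=e$ is in fact asymptotically stable, contrary to the comment
that follows Theorem 5.2 there. To see this, consider on $[0,\infty)^2$ the
usual mean-field free energy
\[
V(x,y):=x\ln(x/a)-x+y\ln(y/a)-y+xy .
\]
We have $V_x=\ln x-\ln(ae^{-y})$, and symmetrically for $V_y$. So the critical
points of $V$ are the equilibria, and
$\dot V=V_x\dot x+V_y\dot y<0$ at all other points of the open quadrant. The
function $V$ tends to $+\infty$ at infinity. It cannot attain its minimum on
the axes, because $V_x\to-\infty$ as $x\searrow0$, and likewise for $y$. For
$a\le e$ the unique equilibrium is therefore the strict minimum of $V$, and
Lyapunov's theorem applies.
\end{remark}

\end{document}
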